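\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathcal{E}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\title{Eigenvalue Dynamics of the Airy Operator with a Complex Parameter.
Critical Points and Similarity to a Normal Operator.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\frenchspacing

{\bf Introduction.} This paper describes how the eigenvalues of the operator
\begin{equation}\label{T}
T(\eps)y=-\eps^{-1}y''+ixy,\qquad y(-1)=y(1)=0,
\end{equation}
move when $\eps$ runs over the whole of $\CC\setminus\{0\}$. For $\eps=re^{i\ph}$ we have
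$e^{i\ph}T(\eps)=-r^{-1}d^2/dx^2+ie^{i\ph}x$. So this is also the problem with a positive parameter and an arbitrary complex linear potential.

The $\mathcal{PT}$-symmetric case $\eps>0$ was solved by Shkalikov and Tumanov \cite[Theorem 4]{ST1}, with detailed proofs in \cite{ST2}. Let $-r_1>-r_2>\dots$ be the negative zeros of $\Bi-\sqrt3\Ai$, and let $\eps_k=(r_k\sqrt3/2)^3$. They showed that the eigenvalues with numbers $2k-1$ and $2k$ collide at the point $1/\sqrt3$ when $\eps=\eps_k$, and that $T(\eps)$ is similar to a normal operator for all other $\eps>0$. Branch points of the Neumann problem had been studied earlier by Stoller, Happer and Dyson \cite{SHD}.

Collisions occur for non-real $\eps$ as well, and they limit the convergence of the perturbation series. Some of them were computed numerically by Amore and Fern\'andez \cite{AF}; see also \cite{FG,MG}. We know of no earlier theorem that lists them or tells which eigenvalues meet at each of them. Questions of this kind go back to Bender and Wu \cite{BW}. For the cubic oscillator, Giachetti and Grecchi \cite{GG} proposed a two-index picture of branch points similar to the one proved below.

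We remove the restriction $\eps>0$ and solve the problem completely. The collisions in the half-plane $\re\eps>0$ form a double sequence $\eps_{m,n}$, of which the numbers $\eps_k$ are the diagonal. We find all of them, show that each involves exactly two eigenvalues, and follow every eigenvalue along every ray from $0$ to $\infty$.

The argument in \cite{ST2} starts from the real eigenvalues and has no counterpart off the real axis. We parametrize the complex spectral locus by the ratio of two solutions, in the spirit of Nevanlinna \cite{Ne} and of Eremenko and Gabrielov \cite{EG}. The collisions then become fixed points of self-maps of a strip, and the Schwarz lemma counts them. The proofs do not use computer calculations.

\medskip
{\bf 2. The spectral locus for a complex parameter.} The {\it spectral locus} $\EE$ is the set of pairs $(\eps,\lambda)$, $\eps\neq0$, such that $\lambda$ is an eigenvalue of $T(\eps)$. As in \cite{ST1}, a point of $\EE$ is {\it critical} if the algebraic multiplicity of $\lambda$ exceeds one.

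The family $L(\eps)=\eps T(\eps)$ is a bounded perturbation of $-d^2/dx^2$ and is entire in $\eps$. Let $\mu_N(\eps)$, $N\in\NN=\{1,2,\dots\}$, be its eigenvalue with $\mu_N(0)=(\pi N/2)^2$, continued along rays from the origin for as long as it stays simple. Put $\lambda_N=\mu_N/\eps$.

The locus is invariant under $(\eps,\lambda)\mapsto(-\eps,-\lambda)$ and $(\eps,\lambda)\mapsto(\bar\eps,\bar\lambda)$. For imaginary $\eps$ the operator $L(\eps)$ is self-adjoint with simple spectrum. It is therefore enough to study the part $\EE_+$ of the locus where $\re\eps>0$.

The picture will be the following. Only neighbouring eigenvalues collide, and $\lambda_N$ meets $\lambda_{N+1}$ on exactly $N$ rays of the right half-plane. These rays interlace with the $N-1$ rays on which $\lambda_N$ meets $\lambda_{N-1}$. Together they cut the half-plane into $2N$ sectors, in which $\lambda_N$ tends alternately to $-i$ and to $i$.

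\medskip
{\bf 3. The main results.} Put $\kappa=e^{\pi i/3}$ and $\omega=e^{2\pi i/3}$. Logarithms and powers have their principal values. Define the continuous {\it phase function} $\vartheta$ on $\RR$ by
$$
\tan\vartheta(w)=\frac{\Ai(-w)}{\Bi(-w)},\qquad \vartheta(0)=\frac\pi6 .
$$
It has positive derivative and maps $\RR$ onto $(0,\infty)$. Let $X$ be its inverse. Thus $a_k=X(\pi k)$ are the moduli of the zeros of $\Ai$, and $r_k=X(\pi k+\pi/6)$. We shall see that $X$ is holomorphic in $\CC\setminus(-\infty,0]$. For $m,n\ge1$ and $s$ in the strip $S=\{0<\im s<\pi\}$ put
\begin{gather}
\alpha=\pi m+\frac i2\log(1+e^{-s}),\qquad \beta=\pi n-\frac i2\log(1+e^{s}),\label{ab}\\
F_{m,n}(s)=\frac{2\pi i}3+\log\frac{X'(\alpha)}{X'(\beta)} .\notag
\end{gather}

\begin{Theorem}\label{th1}
For all $m,n\in\NN$ the function $F_{m,n}$ maps $S$ into itself and has exactly one fixed point, to which its iterates converge. With $\alpha,\beta$ taken at this point, put
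$$
\eps_{m,n}=\Bigl(\frac{\kappa X(\alpha)-\bar\kappa X(\beta)}{2i}\Bigr)^3,\qquad
\Lambda_{m,n}=i\,\frac{\kappa X(\alpha)+\bar\kappa X(\beta)}{\kappa X(\alpha)-\bar\kappa X(\beta)},
$$
and $\ph_{m,n}=\arg\eps_{m,n}$. Then
\begin{itemize}
\item The critical points of $\EE$ are exactly the points $\pm(\eps_{m,n},\Lambda_{m,n})$. At each of them the eigenvalue is double and has a Jordan cell.
\item $|\eps_{m,n}|$ increases strictly in each index, and
\begin{equation}\label{mono}
-\frac\pi2<\ph_{m+1,n}<\ph_{m,n}<\ph_{m,n+1}<\frac\pi2 .
\end{equation}
Hence the numbers $\eps_{m,n}$ are distinct, and $T(\eps)$ never has more than one multiple eigenvalue.
\item $\eps_{n,m}=\overline{\eps_{m,n}}$, $\ \eps_{k,k}=\eps_k$ and $\Lambda_{k,k}=1/\sqrt3$.
\item $T(\eps)$ is similar to a normal operator if and only if $\eps\neq\pm\eps_{m,n}$ for all $m,n$.
\item Uniformly in $m,n$, with $k=\min(m,n)$,
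\begin{equation}\label{asym}
\eps_{m,n}=\frac9{32}\Bigl(e^{-\pi i/6}\bigl(u_{m,n}+O(k^{-1})\bigr)^{2/3}
+e^{\pi i/6}\bigl(\overline{u_{n,m}}+O(k^{-1})\bigr)^{2/3}\Bigr)^3,
\end{equation}
where $u_{m,n}=\pi m-\frac\pi4+\frac i2\log\bigl(1+\bar\omega\,(m/n)^{1/3}\bigr)$.
\end{itemize}
\end{Theorem}

For orientation, $\eps_{1,1}\approx12.3$ and $\eps_{1,2}\approx26.2+11.5i$. Put $\ph_{m,0}=-\pi/2$ and $\ph_{0,n}=\pi/2$. By \eqref{mono},
$$
\ph_{N,0}<\ph_{N,1}<\ph_{N-1,1}<\ph_{N-1,2}<\dots<\ph_{1,N}<\ph_{0,N},
$$
so the next theorem covers every eigenvalue on every ray.

\begin{Theorem}\label{th2}
Let $\eps=re^{i\ph}$, where $|\ph|<\pi/2$ is fixed and $r$ grows from $0$ to $\infty$. Consider two types of behaviour as $r\to\infty$, with some $c>0$:
\begin{align}
\lambda&=-i+\kappa a_m\eps^{-1/3}+O(e^{-c\sqrt r}),\label{A}\\
\lambda&=i+\bar\kappa a_n\eps^{-1/3}+O(e^{-c\sqrt r}).\label{B}
\end{align}
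The following holds for all $m,n\in\NN$.
\begin{itemize}
\item If $\ph_{m,n-1}<\ph<\ph_{m,n}$, then $\lambda_{m+n-1}$ is simple for all $r$ and obeys \eqref{A}.
\item If $\ph_{m,n}<\ph<\ph_{m-1,n}$, then $\lambda_{m+n-1}$ is simple for all $r$ and obeys \eqref{B}.
\item If $\ph=\ph_{m,n}$, then $\lambda_{m+n-1}$ and $\lambda_{m+n}$ are simple for $r<|\eps_{m,n}|$. At $\eps=\eps_{m,n}$ they reach $\Lambda_{m,n}$ from opposite directions and leave it at right angles to these directions. After that both stay simple. One obeys \eqref{A} and the other obeys \eqref{B}.
\end{itemize}
The operator $T(\eps)$ has no eigenvalues besides those described.
\end{Theorem}

For $\ph=0$ and $m=n=k$ we get back the critical set, the collision rule and the asymptotics of $\eps_k$ from \cite{ST1}, since $u_{k,k}=\pi k-\pi/12$. The behaviour of the spectrum for large positive $\eps$ is known from \cite{Sh}. The point of Theorem \ref{th2} is to tell which eigenvalue follows which formula. It also determines the Riemann surface of the eigenvalues.

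\begin{Theorem}\label{th3}
The function $\mu_N$ is holomorphic in the plane cut along the $4N-2$ rays $\pm\eps_{m,n}[1,\infty)$ with $m+n\in\{N,N+1\}$. The tip of each cut is a square root branch point. All the $\mu_N$ are branches of one analytic function, whose monodromy group consists of all finitely supported permutations of $\NN$. The Taylor series of $\mu_N$ at $0$ has radius of convergence $\eps_1$ for $N=1$, and
$$
\min_{m+n=N}|\eps_{m,n}|=\frac{9\pi^2}{32}N^2\,(1+o(1))\qquad\text{for }N\ge2 .
$$
\end{Theorem}

The rest of the paper contains the proofs.

\medskip
{\bf 4. Reduction to the zeros of solutions of the Airy equation.} As in \cite{ST1}, the substitution $\xi=\eps^{1/3}(\lambda-ix)$ leads to the equation $y''=\xi y$. Call an ordered pair $(\xi_+,\xi_-)$ of distinct zeros of a nontrivial solution a {\it chord}, and put
$$
D=\frac{\xi_+-\xi_-}{i},\qquad \eps=\frac{D^3}8,\qquad \lambda=\frac{\xi_++\xi_-}{D}.
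$$
These formulas identify $\EE$ with the set of chords modulo rotation by $\omega$. Exchanging the ends changes the signs of $\eps$ and $\lambda$. A chord is {\it normalized} if $|\arg D|<\pi/6$, and we identify $\EE_+$ with the set of normalized chords. Call the three lines $\omega^j\RR$ the {\it axes}. A chord is parallel to an axis exactly when $\re\eps=0$.

\begin{Lemma}\label{lines}
A chord parallel to an axis lies on that axis. Three distinct zeros of a solution can be collinear only on an axis.
\end{Lemma}

\begin{proof}
We use Hille's Green transform \cite{Hi}. On the line $\xi=\xi_0+ue^{i\psi}$, $u\in\RR$, the equation is $y_{uu}=(e^{2i\psi}\xi_0+e^{3i\psi}u)y$. Multiply it by $\bar y$ and integrate between two zeros. We see that the function $\im(e^{2i\psi}\xi_0)+u\sin3\psi$ vanishes somewhere strictly between them. Under either hypothesis this linear function vanishes identically. This means that the line is an axis.
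\end{proof}

The connection formulas for Airy functions \cite{Ol} show that
$$
Z(\xi)=\frac12+\frac i2\,\frac{\Bi(\xi)}{\Ai(\xi)}=\kappa\,\frac{\Ai(\bar\omega\xi)}{\Ai(\xi)}
\qquad\text{satisfies}\qquad Z(\omega\xi)=\frac1{1-Z(\xi)} .
$$
This meromorphic function is locally univalent. In the sectors $|\arg\xi|<\pi/3$, $\pi/3<\arg\xi<\pi$ and $-\pi<\arg\xi<-\pi/3$ it tends to $\infty$, $0$ and $1$ respectively, at the rate $\exp(-c|\xi|^{3/2})$ in closed subsectors. It is classical that $Z$ has no other asymptotic values and is an unramified covering over $\CC\setminus\{0,1\}$; see \cite{Ne}.

Two distinct points form a chord if and only if $Z(\xi_+)=Z(\xi_-)$. Denote this common value by $z$. The chords form a Riemann surface, on which $\xi_-$ is a local parameter, and so is $z$ where it is finite. Write locally $\xi_+=f(\xi_-)$. If $\eps$ is fixed and $\lambda$ varies, both ends receive the same increment $u$. The characteristic determinant is then a nonvanishing multiple of $f(\xi_-+u)-\xi_+-u$, which is the increment of $iD$ along the surface. Hence
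\begin{equation}\label{mult}
\text{the algebraic multiplicity of $\lambda$ equals the local degree of $D$.}
\end{equation}

\medskip
{\bf 5. The phase function and the parametrization of the locus.} For real $w$ we have $e^{2i\vartheta(w)}=\kappa\Ai(\bar\kappa w)/\Ai(\kappa w)$. Therefore
\begin{equation}\label{ZX}
Z(\kappa X(\theta))=e^{2i\theta},\qquad 1-Z(\bar\kappa X(\theta))=e^{-2i\theta}.
\end{equation}
In the half-planes $\pm\im\theta>0$ the function $e^{2i\theta}$ omits $0$ and $1$. By the covering property, $X$ extends to $\CC\setminus(-\infty,0]$, with \eqref{ZX} preserved and $X'\ne0$. Since $|Z|=1$ on $\kappa\RR$, the sign of $\im X(\theta)$ is that of $\im\theta$.

Put $d_N(\theta)=X(\theta+\pi N)-X(\theta)$, $N\in\NN$. If $d_N$ had a zero, it would vanish identically by \eqref{ZX} and the local univalence of $Z$. As $d_N>0$ on $(0,\infty)$, it has no zeros. In particular, $X$ is injective.

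\begin{Lemma}\label{phase}
{\rm(a)} If $\re\theta>\pi/4$, then $X(\theta)$ lies in the open sector $|\arg w|<\pi/3$ and $|\arg X'(\theta)|<\pi/6$. Every point of the closed sector has the form $X(\theta)$ with $\re\theta>0$.

{\rm(b)} Put $t=\frac32(\theta-\frac\pi4)$, $X=t^{2/3}(1+\eta_0)$ and $X'=t^{-1/3}(1+\eta_1)$. Then $\eta_0,\eta_1=O(t^{-2})$ as $\theta\to\infty$, $\re\theta\ge0$. If $\re\theta\ge\pi$, then $\re t>3.5$ and
$$
|\eta_0|\le\frac1{8|t|^{2/3}(\re t)^{4/3}},\qquad |\eta_1|\le\frac1{4|t|\re t}.
$$
In particular, $|\log(1+\eta_0)|<0.011$ and $|\log(1+\eta_1)|<0.021$ there.

{\rm(c)} $d_N'(\theta)\neq0$ for $\re\theta>0$.
\end{Lemma}

\begin{proof}
(a) The function $g=-\Ai'/\Ai$ is positive on $[0,\infty)$. Since $\Ai$ has order $3/2$ and only real zeros, Hadamard's factorization gives $\im g>0$ in the upper half-plane. For $u>0$, the Wronskian relation gives
$$
\im\bigl(\omega g(\omega u)\bigr)=-\im\frac{\Bi'(u)+i\Ai'(u)}{\Bi(u)+i\Ai(u)}
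=\frac1{\pi(\Ai^2(u)+\Bi^2(u))}>0 .
$$
So $\arg g(\omega u)<\pi/3$. By the maximum principle for bounded harmonic functions, $0<\arg g(\xi)<\pi/3$ for $0<\arg\xi\le2\pi/3$.

The function $\vartheta$ is holomorphic for $\re w\ge0$, and
$$
2\vartheta'(w)=e^{-\pi i/6}g(\kappa w)+e^{\pi i/6}g(\bar\kappa w).
$$
Hence $|\arg\vartheta'|<\pi/6$ in the closed sector $\Sigma=\{|\arg w|\le\pi/3\}$. The standard expansion of $\Ai$ gives
\begin{equation}\label{exp}
\tfrac32\bigl(\vartheta(w)-\tfrac\pi4\bigr)=w^{3/2}-\tfrac5{32}w^{-3/2}+O(w^{-9/2}),\qquad |\arg w|\le\pi/2 .
\end{equation}
Thus $\re\vartheta$ increases from $\pi/6$ along every ray of $\Sigma$, and on the two boundary rays it tends to $\pi/4$. By analytic continuation $X(\vartheta(w))=w$ in $\Sigma$. Since $\vartheta\to\infty$ at infinity, the image of the interior of $\Sigma$ meets the half-plane $\re\theta>\pi/4$ in a set that is open and closed there. So it contains this half-plane, and (a) follows.

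(b) Inverting \eqref{exp} gives $X=t^{2/3}(1+\frac5{48}t^{-2}+O(t^{-4}))$ for $|\arg t|\le2\pi/3$, and this may be differentiated. By (a), the function $P(t)=X'(\theta)^{-3}$ has positive real part for $\re t>0$. Also $P(t)=t+\frac5{8t}+O(t^{-3})$ as $t\to+\infty$. Its Herglotz representation is therefore
$$
P(t)=t+\int_\RR\frac{d\nu(u)}{t+iu},\qquad \nu\ge0,\quad\nu(\RR)=\frac58 .
$$
Hence $q=P/t-1$ satisfies $|q|\le5/(8|t|\re t)$. For $\re t>3.5$ we get $|q|<0.052$ and $|\eta_1|=|(1+q)^{-1/3}-1|\le0.4|q|$, as required. Integration along a horizontal half-line gives
$$
|X-t^{2/3}|\le\frac23\int_{\re t}^\infty\frac{du}{4u^{7/3}}=\frac1{8(\re t)^{4/3}} .
$$

(c) For $\im\theta>0$ the chord $(\kappa X(\theta+\pi N),\kappa X(\theta))$ does not lie on the axis $\kappa\RR$. By Lemma \ref{lines}, $\im d_N(\theta)\ne0$. So one of the functions $\pm d_N$ maps the upper half-plane into itself. It is real on $(0,\infty)$ and unbounded near $0$. Consequently
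$$
\pm d_N'(\theta)=c_N+\int_{[0,\infty)}\frac{d\nu_N(u)}{(\theta+u)^2},\qquad c_N\ge0,\quad\nu_N\ge0,\quad\nu_N\ne0 .
$$
The right side is positive for $\theta>0$. It is non-real at all other points with $\re\theta>0$, because $\im(\theta+u)^{-2}$ has constant sign.
\end{proof}

\begin{Lemma}\label{list}
The surface $\EE_+$ is the disjoint union of the following families of chords, where $N\in\NN$:
\begin{align*}
H:&\quad(\kappa X(\alpha),\bar\kappa X(\beta)),&&\re\alpha,\ \re\beta\ge\pi/2,\quad e^{2i\alpha}+e^{-2i\beta}=1;\\
Q_N^+:&\quad(\kappa X(\theta+\pi N),\kappa X(\theta)),&&\re\theta>0,\quad\im\theta<0;\\
Q_N^-:&\quad(\bar\kappa X(\theta),\bar\kappa X(\theta+\pi N)),&&\re\theta>0,\quad\im\theta>0 .
\end{align*}
\end{Lemma}

\begin{proof}
These pairs are chords by \eqref{ZX}. On $Q_N^\pm$ we have $D=e^{\mp\pi i/6}d_N(\theta)$, and on $H$
\begin{equation}\label{D}
D=e^{-\pi i/6}X(\alpha)+e^{\pi i/6}X(\beta).
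\end{equation}
The family $H$ is the union of the {\it cells} $H^\pm_{m,n}$, $m,n\in\NN$, given by
\begin{equation}\label{cell}
\alpha=\pi m+\frac{\log z}{2i},\qquad\beta=\pi n-\frac{\log(1-z)}{2i},\qquad\pm\im z\ge0,\quad z\ne0,1 .
\end{equation}
Here the logarithms are extended to each closed half-plane by continuity.

By Lemma \ref{phase}(a), none of the listed chords lies on an axis. Indeed, $0<\pm\arg\xi_\pm<2\pi/3$ on $H$, and $0<\pm\arg\xi_\pm<\pi/3$ for the end $\xi_\pm$ of a chord in $Q_N^\pm$. By Lemma \ref{lines}, $\arg D$ never equals $\pm\pi/6$ on these families. Each cell $H^+_{m,n}$ contains a normalized chord, at $z=\kappa$, where $\alpha$ and $\beta$ are real. It is joined to $H^-_{m,n}$ along $0<z<1$. Each $Q_N^\pm$ contains normalized chords since $d_N\sim\pi Nt^{-1/3}$. By connectedness all the listed chords are normalized.

Conversely, let $\Delta$ be the component of $\{\im Z>0\}$ containing $0$. It is invariant under rotation by $\omega$, and $Z$ maps it conformally onto the upper half-plane. By \eqref{ZX}, both $\kappa X$ and $\bar\kappa X$ map the strip $0<\re\theta<\pi/2$ onto $\Delta$, and
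\begin{equation}\label{centre}
\kappa X\Bigl(\frac{\log z}{2i}\Bigr)=\bar\kappa X\Bigl(-\frac{\log(1-z)}{2i}\Bigr),\qquad\im z\ge0,\quad z\neq0,1.
\end{equation}
By Lemma \ref{phase}(a) and the injectivity of $X$, the complement of $\Delta$ is the disjoint union of the three sets $\omega^j\kappa X(\{\re\theta\ge\pi/2\})$.

Consider a chord up to rotation and exchange of ends. If its ends lie in two different sets of these three, it belongs to $H$. Otherwise it has the form $(\kappa X(\theta+\pi N),\kappa X(\theta))$ with unique $N$ and $\theta$, $\re\theta>0$. For real $\theta$ it lies on an axis, and for non-real $\theta$ it is equivalent to a chord of $Q_N^+$ or $Q_N^-$. At most one of six equivalent chords is normalized, so the list is complete.
\end{proof}

\medskip
{\bf 6. Proof of Theorem \ref{th1}.} In Steps 1 and 3 the indices $m,n\ge1$ are real. We write $t_\alpha,t_\beta$ for the values of $t$ at $\alpha,\beta$.

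{\it Step 1. The fixed point.} For $s\in S$, formulas \eqref{ab} give $\re\alpha,\re\beta>\pi$. By Lemma \ref{phase}(a), $F=F_{m,n}$ maps $S$ into the smaller strip $\pi/3<\im s<\pi$. By the Schwarz lemma it has at most one fixed point. If there is one, then $|F'|<1$ at it and the iterates converge to it.

To prove existence, use Lemma \ref{phase}(b):
\begin{equation}\label{Fest}
\Bigl|F(s)-\frac{2\pi i}3-\frac13\log\frac{t_\beta}{t_\alpha}\Bigr|<0.042 .
\end{equation}
If $\im s\le5\pi/6$, then $|1+e^{\pm s}|\ge1/2$, whence
\begin{equation}\label{imt}
\im t_\alpha=\tfrac34\log|1+e^{-s}|>-0.52,\qquad\im t_\beta=-\tfrac34\log|1+e^{s}|<0.52 .
\end{equation}
So $\arg t_\beta-\arg t_\alpha<0.3$ and $\im F<5\pi/6$. Also $|\re F|\le C\log(2+|\re s|)$, with $C$ depending on $m,n$. For large $M$, therefore, $F$ maps the rectangle $|\re s|\le M$, $\pi/3\le\im s\le5\pi/6$ into itself. By Brouwer's theorem it has a fixed point there.

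At this point \eqref{Fest} gives $|e^{-s}|\le e^{0.042}(|t_\alpha|/3.5)^{1/3}<0.69|t_\alpha|^{1/3}$. With \eqref{imt} this yields $|\im t_\alpha|\le0.52|t_\alpha|^{1/3}$, and likewise for $t_\beta$. Since $|t_\alpha|,|t_\beta|>3.5$,
\begin{equation}\label{argt}
|\arg t_\alpha|<0.23,\qquad|\arg t_\beta|<0.23 .
\end{equation}

{\it Step 2. The critical points.} By \eqref{mult} these are the zeros of $dD$. By Lemma \ref{phase}(c) there are none in $Q_N^\pm$. On $H$,
\begin{equation}\label{dD}
\frac{dD}{dz}=\frac1{2i}\Bigl(\frac{e^{-\pi i/6}X'(\alpha)}{z}+\frac{e^{\pi i/6}X'(\beta)}{1-z}\Bigr).
\end{equation}
This vanishes exactly when $z/(1-z)=\omega X'(\alpha)/X'(\beta)$. By Lemma \ref{phase}(a) the right side is in the upper half-plane, and then so is $z$. Thus a critical point lies inside some cell $H^+_{m,n}$. There the substitution $e^s=z/(1-z)$, $s\in S$, turns \eqref{cell} into \eqref{ab}, and
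$$
\frac{dD}{dz}=\frac{e^{-\pi i/6}X'(\alpha)}{2iz}\bigl(1-e^{s-F(s)}\bigr).
$$
The only zero is the fixed point of $F$. It is simple because $F'\ne1$. So the eigenvalue is double. The eigenspaces of \eqref{T} are one-dimensional, so it has a Jordan cell. The chord is normalized, which gives $|\ph_{m,n}|<\pi/2$.

The map $(\xi_+,\xi_-)\mapsto(\bar\xi_-,\bar\xi_+)$ sends $H^\pm_{m,n}$ to $H^\pm_{n,m}$ and $\eps$ to $\bar\eps$. Hence $\eps_{n,m}=\overline{\eps_{m,n}}$. For $m=n=k$ the fixed point is $s=2\pi i/3$, with $\alpha=\beta=\pi k+\pi/6$. This gives $\eps_{k,k}=\eps_k$ and $\Lambda_{k,k}=1/\sqrt3$.

{\it Step 3. Monotonicity.} Since $F'\ne1$, the fixed point depends smoothly on the real parameters $m,n$. Let $D$ be the value of \eqref{D} at this point; $\re D>0$ by Lemma \ref{phase}(a). Since $\partial D/\partial s=0$ there,
$$
\frac{d}{dn}\log D=\frac\pi W,\qquad W=\frac{X(\beta)}{X'(\beta)}+\bar\kappa\,\frac{X(\alpha)}{X'(\beta)} .
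$$
We estimate $W$ by Lemma \ref{phase}(b), \eqref{imt} and \eqref{argt}. The first term differs from $t_\beta$ by less than $0.12$. So its real part is positive and its imaginary part is less than $0.64$. The second term is $\bar\kappa\,t_\alpha^{2/3}t_\beta^{1/3}e^\delta$ with $|\delta|<0.032$. Its modulus exceeds $3.3$ and its argument is within $0.27$ of $-\pi/3$. So its real part is positive and its imaginary part is less than $-2$.

Thus $1/W$ lies in the open first quadrant, and both $|D|$ and $\arg D$ increase strictly with $n$. The dependence on $m$ follows by conjugation. Two different pairs $(m,n)$ give different moduli if they are comparable coordinatewise, and different arguments otherwise.

{\it Step 4. Similarity.} The root functions of a Dirichlet Sturm--Liouville operator with bounded complex potential can be chosen to form a Riesz basis \cite[Ch.~XIX]{DS}. So $T(\eps)$ is similar to a diagonal operator when all its eigenvalues are simple. A Jordan cell excludes similarity to a normal operator.

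{\it Step 5. Asymptotics.} By \eqref{argt}, $|t_\alpha|\asymp m$ and $|t_\beta|\asymp n$ at the fixed point. Then \eqref{Fest} and \eqref{imt} give $\im t_\alpha=O(1+(m/n)^{1/3})$, so that $t_\alpha=\frac32\pi m(1+O(k^{-1}))$. The same holds for $t_\beta$ and $n$. By Lemma \ref{phase}(b),
$$
s=F(s)=\frac{2\pi i}3+\frac13\log\frac nm+O(k^{-1}).
$$
The functions \eqref{ab} have derivatives bounded by $1$ for $0<\im s\le5\pi/6$. Hence $\alpha-\pi/4=u_{m,n}+O(k^{-1})$ and $\beta-\pi/4=\overline{u_{n,m}}+O(k^{-1})$. Substituting $X=(t+O(t^{-1}))^{2/3}$ into \eqref{D} we obtain \eqref{asym}. \qed

\medskip
{\bf 7. Proof of Theorem \ref{th2}.} The eigenvalues move along the level curves of the harmonic function $h=\arg\eps=3\arg D$ on $\EE_+$. We orient these curves so that $|\eps|$ increases. We shall cut $\EE_+$ into polygons and find how the curves cross each polygon.

{\it Step 1. The cuts.} Let $\sigma_{m,n}$ be the common edge $0<z<1$ of $H^+_{m,n}$ and $H^-_{m,n}$. On it the bracket in \eqref{dD} has argument in $(-\pi/3,\pi/3)$. Since $|\arg D|<\pi/6$, we get $\im(D^{-1}dD/dz)<0$. By \eqref{cell} and Lemma \ref{phase}(b), in every cell
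\begin{equation}\label{ends}
D\to\infty,\ h\to\frac\pi2\quad(z\to0),\qquad D\to\infty,\ h\to-\frac\pi2\quad(z\to1).
\end{equation}
So each level set of $h$ crosses $\sigma_{m,n}$ exactly once, transversally, going from $H^-_{m,n}$ into $H^+_{m,n}$.

{\it Step 2. The polygons.} By \eqref{cell}, the cell $H^+_{m,n}$ is glued to $H^-_{m,n+1}$ along $z>1$ and to $H^-_{m+1,n}$ along $z<0$. By \eqref{centre}, the part $\re\theta<\pi/2$ of $Q_N^+$ is given by the formulas for $H^+_{m,n}$ with $(m,n)=(N,0)$ and $|z|>1$. So its edge $\re\theta=0$ is the edge $z>1$ of $H^-_{N,1}$, and the second half of \eqref{ends} holds as $\theta\to0$. Symmetrically, $Q_N^-$ is glued to $H^-_{1,N}$ along $z<0$. Hence the cuts divide $\EE_+$ into the chains
$$
R_N=Q_N^+\cup H^-_{N,1}\cup H^+_{N-1,1}\cup H^-_{N-1,2}\cup\dots\cup H^+_{1,N-1}\cup H^-_{1,N}\cup Q_N^- .
$$
Add the vertices of all the pieces and the edges $\theta>0$ of $Q_N^\pm$. Then $R_N$ becomes a closed disc. Its pieces form a fan around their common vertex $O$, where $z=\infty$ in the cells and $\theta=\infty$ in $Q_N^\pm$.

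As $z\to\infty$ in a cell of $R_N$, we have $\im t_\beta\to+\infty$ and $t_\alpha+t_\beta\to\frac32\pi N$. Therefore
$$
D=e^{\pi i/6}\bigl(t_\beta^{2/3}-(-t_\alpha)^{2/3}\bigr)+O(t_\beta^{-4/3})\sim e^{\pi i/6}\pi Nt_\beta^{-1/3},\qquad\xi_\pm\sim\bar\kappa\,t_\beta^{2/3}.
$$
So $\eps\to0$ and $\eps\lambda=D^2(\xi_++\xi_-)/8\to(\pi N/2)^2$. The same limits hold in $Q_N^\pm$, since $d_N\sim\pi Nt^{-1/3}$. Outside any neighbourhood of $O$, $|\eps|$ is bounded below on $R_N$. It follows that near $O$ the set $R_N$ is the graph of $\lambda_N$ over a half-disc. Using polar coordinates in this half-disc, replace $O$ by an arc $\sigma_0$ parametrized by $\arg\eps$.

Now $h$ is continuous on the closed disc $R_N$. It maps each of the following $2N$ sides monotonically onto $[-\pi/2,\pi/2]$:
\begin{itemize}
\item $N$ {\it entrances}: the arc $\sigma_0$, where $\lambda_N$ starts, and $\sigma_{m,n}$ with $m+n=N$;
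\item $N$ {\it exits}: $\sigma_{m,n}$ with $m+n=N+1$.
\end{itemize}
The set $\{h=-\pi/2\}$ has $N$ components $v_0,\dots,v_{N-1}$, which lie on the boundary in this order. Here $v_0$ is the closed edge $\theta\ge0$ of $Q_N^+$. For $n\ge1$, $v_n$ is the vertex $z=1$ between $\sigma_{N-n,n}$ and $\sigma_{N-n,n+1}$. By Theorem \ref{th1}, the critical points of $h$ in $R_N$ are $N-1$ nondegenerate saddles with values
\begin{equation}\label{saddles}
\ph_{N-1,1}<\ph_{N-2,2}<\dots<\ph_{1,N-1}.
\end{equation}

{\it Step 3. The order in which the $v_n$ merge.} Fix $N$ and $\ph$. Write $v_j\sim v_n$ if these sets lie in the same component of $\{h<\ph\}\subset R_N$.

\begin{Lemma}\label{merge}
If $v_j\sim v_n$ and $j<n$, then $v_0\sim v_1\sim\dots\sim v_n$.
\end{Lemma}

\begin{proof}
We use induction on $n$. The case $n=1$ is trivial, so let $n\ge2$ and $m=N-n$.

For $Z(\xi)\in\CC\setminus[0,1]$, let $\tau\xi$ be the point obtained from $\xi$ by continuing $Z^{-1}$ once counterclockwise around $[0,1]$. The map $\tau$ is continuous and $Z\circ\tau=Z$. It acts on all chords in the interior of $R_N$. By the gluing rules it maps the interior of $H^\pm_{k,l}$ onto that of $H^\pm_{k+1,l-1}$ for $l\ge2$.

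Join $v_n$ to $v_j$ by a path $\gamma$ in $\{h<\ph\}$ which is interior except for its ends. We may assume that it leaves $v_n$ through $H^+_{m,n}$. If $j\ge1$, let it reach $v_j$ through $H^-_{N-j,j+1}$. If $j=0$, let it end at the point $\theta=\pi/2$ of $v_0$. For a chord $p=(\xi_+,\xi_-)$ on $\gamma$ put $p'=(\tau\xi_+,\xi_-)$ and $\tau p=(\tau\xi_+,\tau\xi_-)$. We claim that
\begin{equation}\label{shift}
\arg D(\tau p)<\arg D(p')<\arg D(p)
\end{equation}
for as long as $\tau p$ stays normalized.

For $p$ inside $H^+_{m,n}$, the chords $p'$ and $\tau p$ are the points of $H^+_{m+1,n}$ and $H^+_{m+1,n-1}$ with the same $z$. At $z=\kappa$ we have $D(p)=e^{-\pi i/6}r_m+e^{\pi i/6}r_n$, so \eqref{shift} holds there. Now move $p$ within this cell to the initial part of $\gamma$, and then along $\gamma$. The four zeros $\xi_\pm,\tau\xi_\pm$ stay distinct, by uniqueness of path lifting. An equality in \eqref{shift} would put three of them on the line through a normalized chord. This is impossible by Lemma \ref{lines}, and the claim follows.

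Thus the path $\tau\gamma$ starts at $v_{n-1}$ and runs in $\{h<\ph\}$. It meets no cut, since $z\notin[0,1]$ on it. Either it stays normalized and ends at $v_{j-1}$, or it reaches a chord with $h=-\pi/2$. In the second case we stop it there. That chord belongs to $v_0$, because $D$ is infinite at the other $v_l$. For $j=0$ the second case must occur, by \eqref{shift}.

So $v_{n-1}\sim v_{j'}$, where $j'=j-1\ge0$ or $j'=0$. By induction $v_0\sim\dots\sim v_{n-1}$. This list contains $v_j$, and $v_j\sim v_n$.
\end{proof}

{\it Step 4. Crossing a polygon.} First let $\ph$ differ from the values \eqref{saddles}. The level set $\{h=\ph\}$ contains no closed curves, since $|\eps|$ increases along it. So in $R_N$ it consists of $N$ disjoint arcs joining the entrances to the exits.

For $\ph$ close to $-\pi/2$ the sets $v_l$ lie in different components of $\{h<\ph\}$. By Morse theory, components merge only when $\ph$ passes a saddle value, and at most two merge at each saddle. Suppose that $v_n$, $n\ge1$, is joined to some other $v_l$. By Lemma \ref{merge}, $v_0\sim\dots\sim v_n$. So at least $n$ saddle values are less than $\ph$, that is, $\ph>\ph_{N-n,n}$.

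Hence, if $m+n=N$ and $\ph<\ph_{m,n}$, the component containing $v_n$ meets no sides except $\sigma_{m,n}$ and $\sigma_{m,n+1}$. The arc starting at $\sigma_{m,n}$ borders this component, so it ends on $\sigma_{m,n+1}$. Together with the conjugate statement this gives the rule
\begin{equation}\label{rule}
\sigma_{m,n}\to\sigma_{m,n+1}\ \text{ if }\ph<\ph_{m,n},\qquad
\sigma_{m,n}\to\sigma_{m+1,n}\ \text{ if }\ph>\ph_{m,n}.
\end{equation}
The arc from $\sigma_0$ takes the one exit that is left. Thus, for $m+n=N+1$,
\begin{equation}\label{rule0}
\sigma_0\to\sigma_{m,n}\ \text{ if }\ \ph_{m,n-1}<\ph<\ph_{m-1,n}.
\end{equation}

Now let $\ph=\ph_{m,n}$ with $m+n=N$. An arc that avoids the saddle persists, with the same entrance and exit, when $\ph$ changes slightly. By \eqref{rule} and \eqref{rule0}, the arcs from $\sigma_0$ and $\sigma_{m,n}$ exchange their exits as $\ph$ passes $\ph_{m,n}$. So at this level they are the two incoming branches of the saddle. The other arcs avoid the saddle and obey \eqref{rule}. The two outgoing branches end on the remaining exits, $\sigma_{m,n+1}$ and $\sigma_{m+1,n}$.

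{\it Step 5. The whole trajectory.} Let $\ph_{m,n-1}<\ph<\ph_{m-1,n}$. By \eqref{rule0}, the eigenvalue $\lambda_{m+n-1}$ reaches $\sigma_{m,n}$ without meeting a critical point. If $\ph<\ph_{m,n}$, then by \eqref{mono} and \eqref{rule} it goes on through $\sigma_{m,n+1},\sigma_{m,n+2},\dots$ and meets none later. If $\ph>\ph_{m,n}$, it goes in the same way through $\sigma_{m+1,n},\sigma_{m+2,n},\dots$.

If $\ph=\ph_{m,n}$, it meets $\lambda_{m+n}$ at the saddle, and the outgoing branches follow these two sequences of cuts. At the saddle $d\eps=0$, so $\lambda=i+\xi_-\eps^{-1/3}$ is a local parameter. Hence $\eps-\eps_{m,n}\sim C(\lambda-\Lambda_{m,n})^2$ with $C\neq0$, which gives the statement on the angles.

Consider a trajectory that crosses $\sigma_{m,l}$ for all large $l$. On these cuts both terms of \eqref{D} have arguments in $[-\pi/6,\pi/6]$, and the second term tends to infinity with $l$. So $r\to\infty$. Moreover, $z\to1$ at the crossing points. Otherwise, along a subsequence, the argument of the second term would tend to $\pi/6$, while the first term would stay bounded or also have argument tending to $\pi/6$. This contradicts $h=\ph<\pi/2$. Thus $\xi_+\to\kappa a_m$ at the crossing points.

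Fix a small closed disc centred at $\kappa a_m$ on which $Z$ is univalent; note that $Z(\kappa a_m)=1$. If $r$ is large and $\xi_+$ lies in this disc, then $\xi_-=\xi_+-2i\eps^{1/3}$ lies in a closed subsector of $-\pi<\arg\xi<-\pi/3$. Hence $Z(\xi_+)=Z(\xi_-)=1+O(e^{-c\sqrt r})$, and so $\xi_+=\kappa a_m+O(e^{-c\sqrt r})$. By continuity $\xi_+$ never leaves the disc again. Since $\lambda=-i+\xi_+\eps^{-1/3}$, this proves \eqref{A}. Formula \eqref{B} follows by conjugation.

Finally, a level curve followed backwards from a point of $R_N$ reaches $\sigma_0$ or passes into $R_{N-1}$, and the only entrance of $R_1$ is $\sigma_0$. So the trajectories described exhaust $\EE_+$. \qed

\medskip
{\bf 8. Proof of Theorem \ref{th3}.} The function $\mu_N$ is even and stays simple on the imaginary axis. So its radial continuation, the cuts and the branch points are given by Theorem \ref{th2}.

By \eqref{asym} the set $\{\pm\eps_{m,n}\}$ has no finite limit points. The spectrum of $L(\eps)$ lies within the distance $|\eps|$ of the points $(\pi N/2)^2$, whose gaps tend to infinity. So no eigenvalue escapes to infinity at a finite $\eps$, and each can be continued along every path that avoids this set.

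The fundamental group of the complement is generated by loops that follow a segment $[0,\pm\eps_{m,n}]$, with small detours around any other critical values on it, go round its end and return. By Theorem \ref{th2}, collisions on one ray involve disjoint pairs of eigenvalues. So such a loop acts as the transposition of $m+n-1$ and $m+n$. These transpositions generate all finitely supported permutations.

The radius of convergence is the distance from $0$ to the nearest tip of a cut. By the monotonicity of $|\eps_{m,n}|$ it equals $\eps_1$ for $N=1$ and the stated minimum for $N\ge2$. By \eqref{asym}, uniformly as $m+n\to\infty$,
$$
|\eps_{m,n}|\sim\frac{9\pi^2}{32}\bigl(m^{4/3}+(mn)^{2/3}+n^{4/3}\bigr)^{3/2}.
$$
The last factor is at least $(m+n)^2$. Indeed, with $u=(mn)^{1/3}/(m^{1/3}+n^{1/3})^2$ this inequality reduces to $(1-u)^3\ge1-3u$. For $n=1$ the factor is $(m+n)^2(1+o(1))$, which gives the asymptotics of the minimum. \qed

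\end{document}
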